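# Tête-à-tête twists for all mapping classes

Claude

*Autonomous unpublished manuscript*

## Summary

Graf proved that the multi-speed tête-à-tête twists of a surface with boundary are exactly its freely periodic mapping classes. Later work reached the pseudo-periodic classes with right-handed twisting. Here we remove the periodicity altogether, by letting the graph carry disjoint closed curves, called *lanes*.

Every mapping class is then a tête-à-tête twist along every spine, in exactly one way. The walk lengths can be made positive precisely when the fractional Dehn twist coefficients are positive.

The main result is that parallel copies of a *single* curve suffice as lanes. For a pseudo-Anosov class this holds on a suitable spine. For an arbitrary class, on a closed surface too, it holds on a spine of the complement of one disk. That disk cannot be spared in general.

### Organization of the text

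Section 1 gives the definitions and the results. Section 2 proves existence and uniqueness of the lanes, and Section 3 determines the best possible walk lengths. Section 4 reduces the lanes to one curve, using flat surfaces and Thurston's symplectic form.

## 1 Introduction

### 1.1 Streets with lanes

In A'Campo's construction [A], two people face each other across a street, walk to their right, and meet again. We now install some closed moving walkways in the streets. Anyone who crosses a walkway is carried one step to the right by it. We still ask that the two people meet, wherever they start.

Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with $\chi(\Sigma)<0$ and boundary components $\partial_1,\dots,\partial_r$. Unless stated otherwise, $r\ge1$. Mapping classes fix the boundary pointwise.

A *spine* is a graph $G\subset\Sigma$, without univalent vertices, to which $\Sigma$ deformation retracts. Its edges have length one, and bivalent vertices are allowed. The *crossing arcs*, one dual to each edge, form a system $\alpha$ of disjoint essential arcs that *fills*, that is, cuts $\Sigma$ into disks. Every such system comes from a spine. Let $P$ be the set of its endpoints and $b_j$ the number of endpoints on $\partial_j$. We number the endpoints increasingly towards the right of someone facing into $\Sigma$.

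A *multicurve* is a finite disjoint union of homotopically nontrivial simple closed curves, possibly parallel. Put a multicurve $\lambda$ in a position without bigons with $\alpha$. Resolve all crossings by the following rule, and call the result $\lambda*\alpha$:

> Arriving along $\alpha$, turn right. Arriving along $\lambda$, turn left.

For a system $\beta$ with endpoint set $P$ and for $l\in\mathbb Z^r$, define $\beta[l]$ by adding a collar in which each point $u\in P\cap\partial_j$ is joined to the old endpoint $l_j$ steps to its right. Adding $n_j$ copies of each $\partial_j$ to $\lambda$ changes $\lambda*\alpha$ into $(\lambda*\alpha)[n]$.

**Definition.** Let $\lambda$ be a multicurve without boundary-parallel components, called the *lanes*, and let $l\in\mathbb Z^r$, the *walk lengths*. The arcs of $(\lambda*\alpha)[l]$ are the *safe walks*. The triple $(G,l,\lambda)$ has the *tête-à-tête property* if every safe walk joins the two endpoints of a crossing arc.

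### 1.2 Tête-à-tête twists

Suppose the property holds, and let $\beta$ be the system of safe walks. The identity of $\partial\Sigma$ extends to a diffeomorphism from a regular neighbourhood of $\partial\Sigma\cup\alpha$ to one of $\partial\Sigma\cup\beta$. The two complements have the same Euler characteristic and the same number of boundary circles. Since the first consists of disks, so does the second. Hence a unique mapping class sends $\alpha$ to $\beta$. It is the *tête-à-tête twist* $\mathcal T_{G,l,\lambda}$.

For $\lambda=\varnothing$ this is Graf's multi-speed twist $\mathcal T_{G,l}$.

**Example 1.1.** Let $\gamma_1,\dots,\gamma_s$ be disjoint, pairwise non-parallel essential curves, none parallel to the boundary. The product of their right Dehn twists is $\mathcal T_{G,0,\lambda}$ with $\lambda=\sum_k i(\alpha,\gamma_k)\gamma_k$, for every spine $G$.

**Example 1.2.** Let $G$ consist of two loops $\gamma_1,\gamma_2$ on the one-holed torus. Then $\mathcal T_{G,1}=t_{\gamma_1}t_{\gamma_2}t_{\gamma_1}$ is Graf's bifoil twist. So $\mathcal T_{G,-1,3\gamma_1}=t_{\gamma_1}^3\mathcal T_{G,1}^{-1}$ is conjugate to $t_{\gamma_1}t_{\gamma_2}^{-1}$, the monodromy of the figure-eight knot.

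### 1.3 Which mapping classes occur?

Graf showed in 2014 that the twists without lanes are the freely periodic classes [G]. A'Campo, Fernández de Bobadilla, Pe Pereira and Portilla Cuadrado proved that the twists in A'Campo's original sense are the freely periodic classes with positive fractional Dehn twist coefficients [ABPP]. They also introduced *mixed* twists, whose walks continue around nested subgraphs. Portilla Cuadrado and Sigurðsson characterized these as the classes with a power that is a product of right Dehn twists about disjoint curves, including all boundary components [PS]. None of these classes has a pseudo-Anosov piece.

With lanes there is no restriction.

**Theorem A.** *For every $\phi\in\mathrm{Mod}(\Sigma)$ and every spine $G$, there are unique walk lengths $l$ and, up to isotopy, unique lanes $\lambda$ such that $\phi=\mathcal T_{G,l,\lambda}$.*

The positivity criterion also holds without any periodicity assumption. Write $c_j$ for the fractional Dehn twist coefficient of $\phi$ at $\partial_j$.

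**Theorem B.** *On every spine, $c_j-1\le l_j/b_j\le c_j$. For every $\varepsilon>0$ there is a spine with $l_j/b_j>c_j-\varepsilon$ for all $j$. In particular, the following are equivalent:*

1. *$\phi$ is a tête-à-tête twist with lanes whose walk lengths are all positive;*
2. *all fractional Dehn twist coefficients of $\phi$ are positive.*

On a given spine the lanes may be complicated. A good choice of the graph reduces them to one curve.

**Theorem C.**

1. *Let $\phi$ be pseudo-Anosov, let $\varepsilon>0$, and let $\gamma_0$ be an essential simple closed curve not parallel to the boundary. Then*
$$\phi=\mathcal T_{G,l,n\gamma}\qquad\text{with}\qquad c_j-\varepsilon<l_j/b_j\le c_j\quad\text{for all } j,$$
*for some spine $G$, some $n\ge1$, and some $\gamma$ in the $\mathrm{Mod}(\Sigma)$-orbit of $\gamma_0$.*
2. *Let $\phi$ be arbitrary, and allow $\Sigma$ to be closed. Let $\Sigma^\circ$ be $\Sigma$ minus an open disk. Then $\phi$ is the extension by the identity of a twist $\mathcal T_{G,l,n\gamma}$, where $G$ is a spine of $\Sigma^\circ$ and $\gamma$ is a simple closed curve. If $g\ge1$, then $\gamma$ can be chosen nonseparating.*

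Both parts are sharp. By Graf's theorem, a pseudo-Anosov class needs at least one lane. By Theorem A, the class in Example 1.1 needs $s$ different curves on every spine of $\Sigma$ itself. Part 2 also covers the finite-order maps of closed surfaces without invariant circles, which were left untreated in [G].

The resolution $\lambda*\alpha$ is Luo's product of curve systems, and Lemma 2.1 is a version, for arcs with fixed endpoints, of his cancellation law [L, Proposition 2.1(c)]. Theorem A can be seen as a combinatorial counterpart of Thurston's earthquake theorem (see [Ke]). Twisting of metric ribbon graphs along curves is studied in [ABC+]. Most of our work goes into the choice of the spine in Theorems B and C.

### 1.4 Conventions

Let $B$ be a lift of $\partial_j$ to the universal cover. We number the lifts of $P$ on $B$ by $\mathbb Z$. For an arc system $\beta$, let $\beta_u$ be the lifted arc starting at $u$, and let $e(\beta_u)$ be the boundary line on which it ends.

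Seen from $B$, the other boundary lines, and the points on them, are ordered from left to right. We write $\beta_u\ge\alpha_u$ if the far endpoint of $\beta_u$ equals that of $\alpha_u$ or lies to its right.

The lift of $\phi$ that fixes $B$ is again written $\phi$. It preserves this order and commutes with the deck translation along $B$. The coefficient $c_j$ is its translation number, normalized so that the deck translation to the right has translation number one [HKM, IK].

## 2 Every mapping class is a tête-à-tête twist

**Lemma 2.1.** *Let $\beta$ be a system of disjoint essential arcs with endpoint set $P$. The following are equivalent:*

1. *$\beta$ is isotopic, relative to $P$, to $\lambda*\alpha$ for a multicurve $\lambda$, which may have boundary-parallel components;*
2. *$\beta_u\ge\alpha_u$ for all $u$;*
3. *$e(\beta_u)\ge e(\alpha_u)$ for all $u$.*

*The multicurve $\lambda$ is unique up to isotopy.*

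**Proof.** *Standard position.* Thicken each crossing arc $a$ to a rectangle $[-1,1]\times[0,1]$, with $a=\{0\}\times[0,1]$ and with horizontal sides in $\partial\Sigma$. Let $a'$ be the diagonal from $(1,0)$ to $(-1,1)$. The system $\alpha'$ of these diagonals is $\alpha$ with every endpoint slid a little to the right.

If $\lambda$ crosses $a$ in $n$ points, then $\lambda*\alpha$ meets the rectangle in $n+1$ strands, each crossing $a'$ once. The first goes from $(0,0)$ to the right side, the last from the left side to $(0,1)$, and the others from side to side. For $n=0$ the only strand is $a$.

Call a system *standard* if it has this form in every rectangle and consists elsewhere of arcs joining different vertical sides. Replacing the $n+1$ strands by $n$ horizontal segments inverts the construction. So standard systems correspond bijectively to multicurves without bigons with $\alpha$.

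A standard system has no bigons with $\alpha'$. Such a position is unique up to isotopy preserving $\alpha'$, which proves the uniqueness of $\lambda$. It also follows that any closed component of $\lambda*\alpha$ is homotopically nontrivial.

*1 ⇔ 2.* Let $\alpha'_u$ be the lifted diagonal starting next to $u$. It separates $u$ from the far endpoint of $\beta_u$ exactly when $\beta_u\ge\alpha_u$. This is the case for a standard system.

Conversely, assume 2 and remove all bigons between $\beta$ and $\alpha'$. Then $\beta_u$ must leave the polygon containing $u$ through its side $\alpha'_u$. So its first segment cuts off a triangle at that corner. No other part of $\beta$ enters the triangle, since it would form a bigon. A neighbourhood of $a'$ and of the two triangles at its ends is therefore a rectangle in which $\beta$ has the standard form.

*2 ⇔ 3.* Clearly 2 implies 3. Assume 3, and suppose that $\alpha_u$ and $\beta_u$ both go from $B$ to $B'$, where they end at $v$ and $w$.

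The lifts of $\alpha$ joining $B$ to $B'$ are parallel and have consecutive endpoints. Hence $u+v=u_\alpha+v_\alpha$, where $u_\alpha$ is their first endpoint on $B$ and $v_\alpha$ their last one on $B'$. Likewise $u+w=u_\beta+v_\beta$. Condition 3 at $B$ gives $u_\beta\le u_\alpha$, and at $B'$ it gives $v_\beta\le v_\alpha$. Thus $w\le v$. Seen from $B$, this says that $\beta_u\ge\alpha_u$. ∎

**Proof of Theorem A.** For large $N$, the system $\phi(\alpha)[Nb]$ satisfies condition 3. Splitting off the boundary-parallel curves, we can write it as $(\lambda*\alpha)[n]$. Then $\phi(\alpha)=(\lambda*\alpha)[l]$ with $l=n-Nb$. Since $\phi$ fixes $P$, the tête-à-tête property holds, and $\phi=\mathcal T_{G,l,\lambda}$.

For uniqueness, note first that $\lambda*\alpha$ has no closed components when the tête-à-tête property holds, because the safe walks cut $\Sigma$ into disks. Given two presentations of $\phi$, add $Nb$ to both vectors of walk lengths to make them nonnegative, and apply the uniqueness in Lemma 2.1. ∎

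By the lemma and by uniqueness, $\phi(\alpha)[-l']$ satisfies condition 3 if and only if $l'_j\le l_j$ for all $j$. That condition is checked separately on each boundary component, so
$$l_j=\max\{n\in\mathbb Z:\ \phi(e(\alpha_u))\ge e(\alpha_{u+n})\text{ for all }u\text{ on a lift of }\partial_j\}.\tag{1}$$

Since every essential arc is a crossing arc of some spine, condition 2 also gives:

**Corollary 2.2.** *A mapping class is right-veering if and only if its walk lengths are nonnegative on every spine.* ∎

## 3 Walk lengths and fractional Dehn twist coefficients

### 3.1 Slits

A *flat surface* is a nonzero integrable holomorphic quadratic differential on a punctured Riemann surface. Its zeros and all punctures count as singular points. Geodesics are taken in the metric completion of the universal cover, which is CAT(0). We need a form of the usual first-return construction.

Let $\theta$ be a direction without saddle connections, and let $F_\theta$ be its measured foliation. Select a nonempty set of punctures and a second direction. Along every ray in that second direction from a selected puncture, cut a slit of $F_\theta$-measure $\delta$. These rays divide a neighbourhood of the puncture into half-disks, the *sectors*. Each sector contains one $\theta$-ray.

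**Lemma 3.1.** *For small $\delta$ the following hold.*

1. *The cut leaves of $F_\theta$ form finitely many bands of essential arcs. The total weight starting in each sector is $2\delta$. Prolonged along the slits to the punctures, each arc has $F_\theta$-measure at most $2\delta$.*
2. *The geodesic representing an arc that starts in a sector leaves the puncture at an angle to the $\theta$-ray of that sector which tends to zero with $\delta$.*
3. *If all punctures are selected, the arcs fill.*

**Proof.** The foliation is minimal, so the first return to the slits gives finitely many bands. The two claims about measures are immediate.

Fix $\rho>0$ such that the $2\rho$-neighbourhoods of the singular points are disjoint cones. A leaf that leaves a slit runs parallel to the $\theta$-ray, at distance $O(\delta)$, at least up to radius $\rho$. In particular its lift joins two different lifted punctures. By convexity of the distance, the geodesic between these punctures stays within $O(\delta)$ of the leaf. So its initial angle to the ray is $O(\delta/\rho)$.

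Finally, the complement of the open bands is a finite graph made of leaf segments. It has no cycle, as there are no saddle connections or closed leaves. If all punctures are selected, the regions between the arcs retract to the components of this graph and are therefore disks. ∎

Now let $f$ be a pseudo-Anosov map, affine on its flat surface, that fixes a puncture of cone angle $p_j\pi$ corresponding to $\partial_j$. At a lift of this puncture, measure angles in $\mathbb R$, increasing to the right. Geodesics with larger initial angle end further to the right. The lift of $\phi$ acts on angles by
$$\vartheta\mapsto g_0(\vartheta)+k_j\pi,\qquad k_j=c_jp_j,\tag{2}$$
where $g_0$ is the action of the derivative of $f$ on directions, lifted so as to fix the stable and unstable rays.

The stable and unstable directions bound two open intervals of directions. On one of them $g_0$ moves every direction strictly to the right. We call it the *right-moving interval*.

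### 3.2 Proof of Theorem B

*The bounds.* Iterating the inequality in (1) gives $\phi^N(e(\alpha_u))\ge e(\alpha_{u+Nl_j})$, so $c_j\ge l_j/b_j$. By maximality, some $u$ satisfies
$$\phi(e(\alpha_u))<e(\alpha_{u+l_j+1})\le e(\alpha_{u+nb_j}),\qquad n=\lfloor l_j/b_j\rfloor+1.$$
Hence $c_j\le n\le l_j/b_j+1$.

*An optimal system that need not fill.* We construct a system $\alpha^0$ of disjoint essential arcs, with $b^0_j>0$ endpoints on $\partial_j$, such that $c_jb^0_j\in\mathbb Z$ and
$$\phi(e(\alpha^0_u))\ge e\big(\alpha^0_{u+c_jb^0_j}\big)\quad\text{for all }u\text{ and }j.\tag{3}$$
We work separately in each piece $S$ of the Nielsen–Thurston decomposition that meets $\partial\Sigma$. Such a piece is invariant. Let $f$ be the periodic or pseudo-Anosov representative on it.

If $f$ is periodic, any $f$-invariant arc system with endpoints on $S\cap\partial\Sigma$ satisfies (3) with equality. We need one that meets every component of $S\cap\partial\Sigma$.

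- If there are several such components, join one of them to each of the others by disjoint arcs in $S/f$ that avoid the branch points, and take all lifts.
- If there is only one, take all shortest essential geodesic arcs from it to itself in an invariant hyperbolic metric. They are simple and disjoint, since cutting and pasting at a crossing would give a shorter one.

If $f$ is pseudo-Anosov, choose $\theta$ without saddle connections in the right-moving interval. Choose a small interval $J$ around $\theta$ with $g_0(J)$ entirely to the right of $J$. Apply Lemma 3.1 at the punctures that come from $\partial\Sigma$, with $\delta$ so small that all initial angles lie in the translates of $J$ by multiples of $\pi$.

At each puncture, all sectors carry the same weight. These are rational linear conditions on the weights of the bands, so they have a solution in positive integers. Take that many parallel copies of the arcs. By (2), an arc starting in one sector is mapped to the right of all arcs starting $k_j$ sectors further on. As $k_j$ sectors account for $k_jb_j^0/p_j=c_jb_j^0$ endpoints, this proves (3).

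*Making it fill.* Choose further arcs that complete $\alpha^0$ to a filling system. Let $\alpha$ consist of these arcs and $N$ parallel copies of $\alpha^0$. The $N$ copies alone satisfy (3) with $Nb_j^0$ in place of $b_j^0$. Each period of a boundary line contains a bounded number of additional endpoints. Comparing any arc with the nearest old arc on its left, we obtain from (1) that
$$l_j\ge Nc_jb_j^0-O(1),\qquad b_j=Nb_j^0+O(1).$$
Letting $N$ grow finishes the proof. ∎

## 4 One curve is enough

Until Section 4.4, $\phi$ is pseudo-Anosov. We extend the map that assigns the lanes to a spine to a map between spaces of measured foliations, and show that its image contains an open set. The reason is that its fibres are locally affine, and compact up to twisting along the boundary. They can therefore contain nothing but that twisting.

### 4.1 Foliations and flat surfaces

Cap each $\partial_j$ with a twice-punctured disk to get a surface $\hat\Sigma$, and extend $\phi$ by the identity. Put $m=6g-6+3r$. The space $\mathcal{MF}$ of measured foliations, or laminations, on $\hat\Sigma$ has dimension $m+r$. The word *PL* will mean continuous, and linear with rational coefficients on each cone of a finite rational fan. We use the following known facts.

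**(F1)** Take Dehn–Thurston coordinates for a pants decomposition containing the $\partial_j$. Let $(b_j,\tau_j)\in\mathbb R^2/\pm1$ be the intersection and twist coordinates at $\partial_j$. The intersection numbers with finitely many curves $\mu\subset\Sigma$ determine all coordinates except the $\tau_j$ [FLP, PH]. These coordinates are Darboux coordinates for Thurston's symplectic form [ABC+].

**(F2)** For an ideal triangulation $T$, the numbers $i(\cdot,a)$, $a\in T$, identify $\mathcal{MF}$ with the vector space $W_T$, the quotient of $\mathbb R^T$ by the vectors of the loops around the punctures. Thurston's form is constant and nondegenerate on $W_T$. Coordinate changes and mapping classes are PL and preserve it [PH, PP]. Intersection with a fixed curve is convex on $W_T$, because the sum of two multicurves in these coordinates is obtained by resolving their crossings.

**(F3)** A pair $(\alpha,\beta)$ *binds* if $i(\alpha,\xi)+i(\beta,\xi)>0$ for all $\xi\ne0$. By the theorem of Gardiner and Masur [GM] and a linear change of the flat coordinates $(x,y)$, the map
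$$q\mapsto(|dx|,\ |dx-dy|)$$
is a homeomorphism from the space of marked flat surfaces to the open set of binding pairs. Flat geodesics realize the intersection numbers with all directional foliations and vary continuously with $q$ (see [DLR]).

The *rank* $\operatorname{rk}$ of a real vector is the dimension of the smallest rational subspace containing it. PL maps do not increase rank, and injective ones preserve it. So the rank of a foliation is well defined. Every nonempty open subset of a $d$-dimensional rational subspace contains vectors of rank $d$.

### 4.2 The lanes of a foliation

Choose rational numbers $s_j$ with $0<c_j+s_j<\varepsilon$. Let $\Psi\colon\mathcal{MF}\to\mathcal{MF}$ be $\phi$ followed by the fractional twists $\tau_j\mapsto\tau_j+s_jb_j$, with positive twisting to the right. By (F1) and (F2), $\Psi$ is PL and symplectic. It preserves the $b_j$ and commutes with the Dehn twists $t_{\partial_j}$.

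Let $M\subset\mathcal{MF}$ consist of the laminations $\nu+\sum h_j\partial_j$, where all $h_j>0$ and $\nu$ lies in $\Sigma$ and has no boundary-parallel leaves. It is a manifold of dimension $m$.

If $(\alpha,\Psi\alpha)$ binds, let $q(\alpha)$ be the flat surface with $|dx|=\alpha$ and $|dx-dy|=\Psi\alpha$. Denote its horizontal foliation by
$$\Lambda(\alpha)=|dy|.$$
Let $L$ be the set of those $\alpha$ for which $\Lambda(\alpha)$ is defined and lies in $M$. We regard $\Lambda$ as a map $L\to M$. It is continuous, homogeneous, and invariant under the $t_{\partial_j}$. For every $\xi$, the three numbers
$$i(\alpha,\xi),\qquad i(\Psi\alpha,\xi),\qquad i(\Lambda(\alpha),\xi)\tag{4}$$
satisfy the triangle inequalities.

The set $L$ is open. Indeed, for $\alpha\in L$ the curve $\partial_j$ is the core of a horizontal cylinder, and cylinders persist under small deformations. The holonomy $(x,y)$ of the core always satisfies $|x|=|x-y|$, since $\Psi$ preserves $b_j$. By continuity, $y$ stays zero.

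Call $\alpha$ *good* if $\alpha\cap\Sigma$ is a weighted arc system that fills $\Sigma$. Equivalently, $\alpha$ intersects every nonzero lamination in $\Sigma$, boundary curves included. This condition is open. It is also dense, since it holds for arational foliations of $\hat\Sigma$.

**Lemma 4.1.** *Let $\alpha\in L$ be a good multicurve with all $s_jb_j\in\mathbb Z$. Let $G$ be the spine dual to $\alpha\cap\Sigma$, and write $\phi=\mathcal T_{G,l,\lambda}$. Then*
$$\Lambda(\alpha)=\lambda+\sum_j(l_j+s_jb_j)\,\partial_j .$$
*Consequently, for every $\alpha\in L$ the weight $h_j$ of $\partial_j$ in $\Lambda(\alpha)$ satisfies $h_j\le(c_j+s_j)\,b_j(\alpha)$.*

**Proof.** Both $\alpha$ and $\Psi\alpha$ are multicurves, so $q(\alpha)$ is tiled by unit squares. Their vertical midlines form $\alpha$, and their horizontal midlines form $\Lambda(\alpha)$. The lines $x-y\in\frac12+\mathbb Z$ form $\Psi\alpha$, and in each square they are the resolution of the midlines by our rule. Thus $\Psi\alpha=\Lambda(\alpha)*\alpha$.

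The twist coordinates $\tau_j$ record the arcs in $\Sigma$ relative to their endpoints. So in $\Sigma$ we have $\phi(\alpha)[(s_jb_j)_j]=\Lambda(\alpha)*\alpha$, and the formula follows from uniqueness in Theorem A. For these $\alpha$, the inequality follows from Theorem B. It extends to $L$ by homogeneity, density and continuity. ∎

**Lemma 4.2.** *The image of $\Lambda$ contains a point $\lambda_0=F+\sum h_j\partial_j$ with $F$ minimal and filling in $\Sigma$.*

**Proof.** Take the flat surface of the pseudo-Anosov representative $f$ of $\phi$, and a direction $\theta$ in the right-moving interval. Choose positively oriented linear coordinates such that $\theta$ is vertical and $f_*|dx|=|dx-dy|$. Then $dy=dx\mp f_*dx$, with a sign that is constant on the interval. Since the derivative of $f$ has no eigenvalue $\pm1$, the horizontal direction depends injectively on $\theta$. We can therefore arrange that neither direction has saddle connections. Then $F=|dy|$ is minimal and filling.

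Cut horizontal slits of small length $\delta$ at all punctures. The boundary $\partial_j$ gets length $b_j=2p_j\delta$. Attach to it a horizontal cylinder of height $h_j=(c_j+s_j)b_j>0$. Fold the free end of the cylinder to a segment, and puncture the two endpoints. This gives a flat structure on $\hat\Sigma$ with horizontal foliation $\lambda_0$. Let $\alpha_0$ be its vertical foliation. We have to check that $|dx-dy|=\Psi\alpha_0$.

The arcs of $\phi(\alpha_0)$ are obtained by cutting $|dx-dy|$ along the $f$-images of the slits. Between two consecutive rays of that foliation at a puncture lie one slit and one image of a slit, both of transverse measure $\delta$. They can be slid onto each other along the leaves. So cutting along the slits themselves gives the same weighted arcs, and only the twisting at the boundary remains to be compared.

By (2) and the choice of $\theta$, the vertical ray of a sector is sent to the ray of slope one that lies $k_j$ sectors further right. This is a shift by $2k_j\delta=c_jb_j$. The fractional twist adds $s_jb_j$. The total is $h_j$, which is exactly the shift of a leaf of slope one across the cylinder. ∎

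Let $N\subset\mathcal{MF}$ be the closed cone where $|\tau_j|\le b_j$ for all $j$. Every point of $L$ can be moved into $N$ by powers of the $t_{\partial_j}$.

**Lemma 4.3.** *There is an open neighbourhood $U$ of $\lambda_0$ in $M$ such that $\Lambda^{-1}(\lambda)\cap N$ is compact for all $\lambda\in U$.*

**Proof.** We show that any sequence $\alpha_n\in L\cap N$ with $\Lambda(\alpha_n)\to\lambda_0$ has a subsequence converging in $L$. Then $\Lambda^{-1}(\lambda_0)\cap N$ is compact, and a compact neighbourhood of it in $L$ contains $\Lambda^{-1}(U)\cap N$ for small $U$. This implies the lemma.

Suppose the sequence is unbounded. After rescaling, a subsequence converges to some $\xi\in N\smallsetminus\{0\}$, and (4) gives $\Psi\xi=\xi$. Let $F^\pm\subset\Sigma$ be the invariant laminations of $\phi$. The map $\Psi$ multiplies $i(\cdot,F^\pm)$ by factors different from one, so $i(\xi,F^\pm)=0$. Hence $\xi$ is supported on $\partial\Sigma$. Then all $b_j(\xi)$ vanish, and $\xi\in N$ forces $\xi=0$, a contradiction.

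So we may assume $\alpha_n\to\alpha$. By Lemma 4.1, all $b_j(\alpha)>0$. If $i(\xi,\alpha)=i(\xi,\Psi\alpha)=0$, then $i(\xi,\lambda_0)=0$ by (4). Thus $\xi$ consists of boundary curves and of a measure on the support of $F$. But $\alpha$ crosses every $\partial_j$, and its essential arcs in $\Sigma$ cross $F$. Hence $\xi=0$. The pair $(\alpha,\Psi\alpha)$ binds, and $\Lambda(\alpha)=\lambda_0$ by (F3). ∎

### 4.3 Pseudo-Anosov classes

Choose $\lambda_1\in\Lambda(L)\cap U$ of maximal rank, and call this rank $d$. The proof of the theorem rests on the following lemma, which we prove afterwards.

**Lemma 4.4.** *For every $\alpha^*\in\Lambda^{-1}(\lambda_1)$ there is an ideal triangulation $T$ such that, in the vector space $W_T$,*
$$\Lambda(\alpha)=\Psi\alpha-\alpha\qquad\text{for all }\alpha\text{ near }\alpha^*.$$

**Proof of Theorem C, part 1.** Put $E(\alpha)=\sum_\mu i(\alpha,\mu)^2$, summing over the curves of (F1). This function is invariant under the $t_{\partial_j}$. By Lemma 4.3 it attains its maximum on $\Lambda^{-1}(\lambda_1)$ at some point $\alpha^*$. Take $T$ as in Lemma 4.4. Let $V\subset W_T$ be the smallest rational subspace containing $\lambda_1$, so that $\dim V=d$.

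*The fibre contains an affine disk.* Consider a full-dimensional cone containing $\alpha^*$ on which $\Psi$ is a linear map $A$. The rational subspace $\operatorname{im}(A-1)$ contains $\lambda_1$. An open subset of it lies in $\Lambda(L)\cap U$, so its dimension is at most $d$. Hence it equals $V$. As $A$ is symplectic,
$$\ker(A-1)=\operatorname{im}(A-1)^\perp=V^\perp .$$
This kernel is the same for all the cones at $\alpha^*$. Therefore $\Lambda$ is constant on a small disk $D$ around $\alpha^*$ in the affine space $\alpha^*+V^\perp$. Its dimension is $m+r-d$.

*The rank is full.* The functions $i(\cdot,\mu)$ are convex and nonnegative on $D$. So $E$ is convex on $D$. It is maximal at the centre, hence constant. By strict convexity of the square, each $i(\cdot,\mu)$ is constant on $D$. By (F1), the points of $D$ then differ only in the $r$ coordinates $\tau_j$. Thus $m+r-d\le r$. Since $M$ has dimension $m$, we conclude that $d=m$.

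*Finding the curve.* Inside one of the cones, choose a nonempty open set $O$ of good foliations near $\alpha^*$. On $O$, the map $\Lambda$ is rational linear of rank $m$. By invariance of domain, $\Lambda(O)$ contains an open subset of $M$.

The weighted curves in the orbit of $\gamma_0$ are dense among the measured laminations of $\Sigma$ [FLP]. So $\Lambda(O)$ contains a point $t\gamma+\sum h_j\partial_j$ with $\gamma$ in that orbit and with positive rational coefficients. Its preimage in $O$ is a nonempty open subset of a rational affine subspace, and contains a rational point.

A suitable multiple $\alpha$ of that point satisfies the hypotheses of Lemma 4.1. On the dual spine, the lanes of $\phi$ are therefore $n\gamma$ for some $n\ge1$, and $l_j+s_jb_j>0$. This gives $l_j/b_j>-s_j>c_j-\varepsilon$. The upper bound is Theorem B. ∎

**Proof of Lemma 4.4.** *Short saddle connections are horizontal.* We claim that there is $\eta>0$ such that, for all $\alpha$ near $\alpha^*$, every non-horizontal saddle connection of $q(\alpha)$ has length at least $\eta$.

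First, a shortest non-horizontal saddle connection $\sigma$ is a Delaunay edge. To see this, suppose the closed disk with diameter $\sigma$ in the universal cover contained a further singular point. That point would be joined to both ends of $\sigma$ by geodesics shorter than $\sigma$. These would be horizontal, and so would $\sigma$.

Suppose the claim fails along a sequence $\alpha_n\to\alpha^*$. The Delaunay triangulations of the $q(\alpha_n)$ have a bounded number of edges, of bounded length [MS]. So they fall into finitely many isotopy classes. After passing to a subsequence we may assume that:

- they are all the same triangulation $\Delta$, with the same gluing signs;
- the vectors $z^n=(x^n_a,y^n_a)_{a\in\Delta}$ of edge holonomies converge to some $(x^*,y^*)$;
- one fixed edge $a_0$ has $y^n_{a_0}\neq0$ and $y^*_{a_0}=0$;
- the foliations $|dx|$, $|dy|$ and $|dx-dy|$ are carried by three fixed train tracks dual to $\Delta$, with weights $\pm x_a$, $\pm y_a$ and $\pm(x_a-y_a)$ and fixed signs.

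The map from the weights on a train track to $\mathcal{MF}$ is PL and injective [PH]. Consider all vectors $(x,y)$ for which the triangles close up, these weights are nonnegative, and $\Psi|dx|=|dx-dy|$. They form a finite union of relatively open rational cones. We may assume that all $z^n$ lie in one of these cones, $Z$. Let $Y$ be the projection of the linear span of $Z$ to the $y$-coordinates.

For large $n$, the points of $Z$ near $z^n$ describe flat surfaces $q(\alpha)$ with $\alpha$ in the open set $\Lambda^{-1}(U)$. For them, $\operatorname{rk}y=\operatorname{rk}\Lambda(\alpha)\le d$. Hence $\dim Y\le d$.

On the other hand, $y^*\in Y$ describes $\lambda_1$ and has rank $d$. So it lies in no proper rational subspace of $Y$. But it lies in $Y\cap\{y_{a_0}=0\}$, which is proper because it misses $y^n$. This proves the claim.

*The triangulation.* On $q(\alpha^*)$, choose a direction $\theta$ of negative slope without saddle connections. Apply Lemma 3.1 at all punctures. Discard parallel copies and add diagonals to get an ideal triangulation $T$. Each arc of $T$ has $F_\theta$-measure at most $C\delta$, where $C$ depends only on $\hat\Sigma$.

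Only finitely many saddle connections have $F_\theta$-measure at most one and a direction outside a given neighbourhood of $\theta$, and each of them has positive measure. So for small $\delta$, the geodesics representing the arcs of $T$ consist of saddle connections whose holonomy satisfies $xy<0$.

*Additivity.* For $\alpha$ near $\alpha^*$, every saddle connection in the $q(\alpha)$-geodesic of an arc of $T$ satisfies $xy\le0$. Otherwise there would be a sequence of them with $xy>0$, on surfaces converging to $q(\alpha^*)$. By the claim their lengths would be at least $\eta$. They would then accumulate on a segment with $xy\ge0$ in the corresponding $q(\alpha^*)$-geodesic, which is impossible.

When $xy\le0$, we have $|x-y|=|x|+|y|$. Summing along the geodesics gives
$$i(\Psi\alpha,a)=i(\alpha,a)+i(\Lambda(\alpha),a)\qquad\text{for all }a\in T,$$
as required. ∎

### 4.4 Arbitrary classes

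**Proof of Theorem C, part 2.** The capping homomorphism $\mathrm{Mod}(\Sigma^\circ)\to\mathrm{Mod}(\Sigma)$ is onto. By part 1, it suffices to find a pseudo-Anosov preimage of $\phi$.

By a theorem of Kra [Kr], pushing the disk along a filling loop gives a pseudo-Anosov element $\kappa$ of the kernel. The curve graph is hyperbolic, and its loxodromic mapping classes are exactly the pseudo-Anosov ones [MM]. Let $\kappa^\pm$ be the fixed points of $\kappa$ at infinity.

The kernel is normal, so it contains a conjugate of $\kappa$ that moves $\kappa^+$. Composing with it if necessary, we find a preimage $\phi^\circ$ of $\phi$ with $\phi^\circ(\kappa^+)\ne\kappa^-$. By the north–south dynamics of $\kappa$, the preimage $\phi^\circ\kappa^n$ is loxodromic for large $n$. ∎

On a spine of $\Sigma$ itself, the least number of different lane curves is thus zero for periodic classes, one for pseudo-Anosov classes, and $s$ in Example 1.1. We have not determined it for a general reducible class.
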